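\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\k{\kappa}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\title{Quadratic codimension-four centers\\ and Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that small quadratic perturbations produce at most three
limit cycles from the period annulus of a generic quadratic center of class
$Q_4$. This contains the bound of eight due to Gavrilov and Iliev, and recovers
the exact bound obtained recently by Meng and Zhao. By differentiating with
respect to the parameter of the family $Q_4$, we write the only integral of the
third kind in the problem as the convolution of a hypergeometric series with a
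positive function. The zeros are then counted by Descartes' rule of signs.
\end{abstract}

\section{Introduction}

By the classical results of Dulac and Kapteyn, a plane quadratic vector field
with a center lies in at least one of four families. In the notation of
\.{Z}o{\l}\c{a}dek \cite{zol} these are
\begin{itemize}
\item the Hamiltonian systems $Q_3^H$,
\item the reversible systems $Q_3^R$,
\item the generalized Lotka-Volterra systems $Q_3^{LV}$,
\item the systems of codimension four $Q_4$.
\end{itemize}
A center contained in only one family is called generic. The cyclicity of its
open period annulus is the largest number of limit cycles that can tend to a
compact part of the annulus under quadratic perturbations. Iliev \cite{ili}
computed the generating functions whose zeros govern this number. For their
study in the classes $Q_3^{LV}$ and $Q_3^H$ we refer to \cite{zol} and
\cite{hor,gav01}, respectively.

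Three estimates are known for a generic center in $Q_4$. Gavrilov and Iliev
\cite{gi} proved that the cyclicity is at most eight. They used a Picard-Fuchs
system for six integrals, a second-order operator annihilating certain
residues, and the argument principle. Zhao \cite{zhao} refined their scheme to
get five, and showed that three cycles do occur. Meng and Zhao \cite{mz} have
now reached the conjectured bound of three. Starting from the equations of
\cite{gi,zhao}, they establish a Wronskian inequality by means of a Riccati
equation, a comparison function and two polynomial sign identities. Our purpose
is to prove the exact bound, and with it the theorem of \cite{gi}, by a short
argument which needs none of these tools.

\begin{theorem}\label{th1}
Under quadratic perturbations, the open period annulus of a generic center in
$Q_4$ has cyclicity at most three.
\end{theorem}

Here is an outline. As in \cite{gi}, we pass from the generating function $I$
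to $LI$, where $L=h\frac{d}{dh}-1$. The functions $LI$ lie in a space with four
generators. In a suitable variable, three of them are $\phi,\dot\phi,\ddot\phi$
for a single hypergeometric series $\phi$. The fourth is an elliptic integral
of the third kind, which is the source of difficulty in the earlier proofs. We
differentiate it with respect to the parameter of the unperturbed system,
rather than the level $h$. This shows that it can be replaced by a convolution
$\phi*w$ with $w>0$ (Proposition \ref{conv}). The Chebyshev property then
follows, whatever the positive function $w$, from the fact that a cubic
polynomial changes sign at most three times (Proposition \ref{cheb}).

The operator $L$ and the plan of the first reductions in Section \ref{s3} come
from \cite{gi}. The variable $z$ below and the power series of the period
appear in \cite{mz}. Differentiating an integral of the third kind in a
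parameter which does not affect its residues is a classical device, and the
idea of controlling the translates of a function through its derivatives is
familiar from total positivity \cite{kar}. The new points are the convolution
formula and its combination with Descartes' rule. The proof relies only on
Iliev's description of $I$, which is also the starting point of
\cite{gi,zhao,mz}, and on the standard Wronskian criterion.

\section{The generating function in the codimension-four case}\label{s2}

A generic center in $Q_4$ has the normal form
$$
\dot\zeta=-i\zeta+4\zeta^2+2|\zeta|^2+(b+ic)\bar\zeta^2,\qquad
b^2+c^2=4,\quad c\ne0,
$$
where $\zeta=\xi+i\eta$. Set $\k=4/(2+b)>1$, $Y=c\xi-(2+b)\eta$ and
$X=(1-8\eta+\k Y^2)^{1/2}$. In these coordinates, taken from \cite[\S2]{gi},
the period annulus is filled by the ovals around $(1,0)$ of the first integral
$$
\mathcal H=X^{-3}\left(\tfrac{\k}{3}Y^3+\k Y^2+(1-X^2)Y-X^2+\tfrac13\right),
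\qquad -\tfrac23<\mathcal H<-\tfrac{2}{3\sqrt\k}.
$$
We use the following result of Iliev \cite[Theorems 1 and 2(iii)]{ili}; see
\cite{gav08} for the passage from one-parameter to arbitrary perturbations.
{\it The cyclicity of the open annulus does not exceed the maximal number of
zeros in $(-\frac23,-\frac{2}{3\sqrt\k})$, counted with multiplicity, of a
function $I\not\equiv0$ of the form
\begin{equation}\label{iliev}
I(t)=\iint X^{-6}\left(\mu_1+\mu_2Y+\mu_3Y^3+\mu_4(\k^2Y^4-X^4)\right)dXdY,
\end{equation}
where $\mu_j\in\R$ and the integral is taken over the interior of the oval
$\mathcal H=t$.}

Substitute $X=\sqrt\k/x$, $Y=(y-x)/x$, and put $h=\frac32\sqrt\k\,t$,
$\beta=1-1/\k$. The equation $\mathcal H=t$ becomes
$$
H(x,y):=\tfrac12\left(y^3-3y+\beta x^2(2x-3y)\right)=h,\qquad -\sqrt\k<h<-1.
$$
With $E=x\partial_x+y\partial_y$ we have
$$
H_x=3\beta x(x-y),\qquad H_y=\tfrac32(y^2-1-\beta x^2),\qquad E(H)=3(H+y).
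$$
In the quadrant $x,y>0$ the function $H$ tends to $+\infty$ at infinity, and
$H\ge-1$ on the boundary. Its only critical point there is the minimum
$(\sqrt\k,\sqrt\k)$, with value $-\sqrt\k$ and Hessian determinant $9\beta$.
So the oval bounds the compact disc $\Omega=\{x,y>0,\ H\le h\}$, which shrinks
to a point as $\k-h^2\to0$. For $f$ analytic in the quadrant, write
$$
[f]=\iint_\Omega f\,dxdy,\qquad
\av f=\oint_{\partial\Omega}\frac{f\,ds}{|\nabla H|}.
$$
A prime will denote $\partial/\partial h$, so that $[f]'=\av f$ if $f$ does not
depend on $h$. These integrals are analytic in $(h,\k)$. By the Morse lemma,
for fixed $\k$ they are also analytic at $h=-\sqrt\k$, where $[f]=0$ and
$\av1=2\pi/(3\sqrt\beta)$.

Since $X^{-6}dXdY=\k^{-5/2}x^3dxdy$, formula (\ref{iliev}) turns into
\begin{equation}\label{I}
I(h)=[f_3]+\mu\left[\frac{y^4-1}{x}\right],
\end{equation}
where $f_3$ is a homogeneous cubic polynomial and $\mu\in\R$. We have to show
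that (\ref{I}) has at most three zeros in $(-\sqrt\k,-1)$, unless it vanishes
identically.

\section{Picard-Fuchs equations}\label{s3}

All the identities we need come from the divergence theorem. Applied to a
vector field $Z$ and to $(h-H)Z$, it gives
\begin{align}
[\dv Z]&=\av{Z(H)},\label{g1}\\
[Z(H)]&=[(h-H)\dv Z].\label{g2}
\end{align}
Let us denote
$$
K=[h-H],\qquad R=\left[(h-H)\frac{y-x}{x}\right],\qquad T=[xy^2].
$$
Taking $Z=y\partial_x,\ x\partial_x,\ x\partial_y,\ y\partial_y$ in (\ref{g2}),
we find in turn
$$
[x^2y]=T,\quad \beta[x^3]=\beta T+\tfrac13K,\quad T=[x]+\beta[x^3],\quad
[y^3]=[y]+\beta T+\tfrac23K.
$$
In particular,
\begin{equation}\label{T}
T=\k\left([x]+\tfrac13K\right).
\end{equation}
The field $Z=x^{-1}(y^2+1)\partial_y$ gives
$[(y^4-1)/x]=\beta(T+[x])+\frac43(R+K)$. Hence, by (\ref{I}),
\begin{equation}\label{span}
I\in\operatorname{span}_\R\{K,\ [x],\ [y],\ R\}.
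\end{equation}

Next we apply $L=h\frac{\partial}{\partial h}-1$ to these four functions.
Clearly $L[(h-H)f]=[Hf]$. Put
$$
M=LK=[H],\qquad A=\av1,\qquad C=\av{xy},
$$
and note that $M'=hA$. Formula (\ref{g1}) with $Z=xE,\ yE,\ xyE$ reads
\begin{equation}\label{euler}
L[x]=-C,\qquad L[y]=-\av{y^2},\qquad 4[xy]=3hC+3T'.
\end{equation}
With $Z=\partial_x,\ \partial_y$ it gives $\av{x^2}=C$ and
$\av{y^2}=A+\beta C$. With $Z=(H-y)E$, whose divergence is $5H$, it gives
$5M=3h^2A-3\av{y^2}$. Therefore
\begin{equation}\label{C}
\beta C=(h^2-1)A-\tfrac53M,
\end{equation}
and
\begin{equation}\label{three}
LK,\ L[x],\ L[y]\in\operatorname{span}_\R\{M,\ A,\ (h^2-1)A\}.
\end{equation}

To obtain an equation for $M$, we compute $T''$ in two ways. The last identity
in (\ref{euler}) yields $3T''=C-3hC'$. On the other hand
$LT=\k(\frac13M-C)$ by (\ref{T}), and $(LT)'=hT''$, so
$3hT''=\k(hA-3C')$. Thus
$$
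3(\k-h^2)C'=h(\k A-C).
$$
By (\ref{C}) we have $\beta C'=(h^2-1)A'+\frac13hA$ and
$\beta(\k A-C)=(\k-h^2)A+\frac53M$, so this equation is
$9(\k-h^2)(h^2-1)A'=5hM$. Introduce the variable
$$
z=\frac{\k-h^2}{\k-1}\in(0,1).
$$
Then $M'=hA$ becomes $A=-2M_z/(\k-1)$, and we arrive at
\begin{equation}\label{pf}
z(1-z)M_{zz}=\sigma M,\qquad \sigma=\tfrac5{36}.
\end{equation}
The values at the center are $M|_{z=0}=0$ and
$M_z|_{z=0}=-\frac\pi3\sqrt{\k(\k-1)}$.

It remains to treat $R$. We differentiate it with respect to $\beta$, keeping
$h$ fixed. The integrand vanishes on $\partial\Omega$, so there is no boundary
term, and (\ref{g2}) with $Z=(2x-3y)\partial_x$ gives
$$
\frac{\partial R}{\partial\beta}=\tfrac12\bigl[x(2x-3y)(x-y)\bigr]
=\frac{[(2x-3y)H_x]}{6\beta}=\frac{K}{3\beta}.
$$
Hence $\partial(LR)/\partial\beta=M/(3\beta)$. Now
$d\beta/\beta=d\k/(\k(\k-1))$, and $LR=[H(y-x)/x]$ tends to zero as $\k$
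decreases to $h^2$. Writing $M=M(h,\k)$, we conclude that
\begin{equation}\label{key}
LR=\int_{h^2}^{\k}\frac{M(h,k)}{3k(k-1)}\,dk.
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{s4}

We deduce the theorem from four propositions, of which the first two are
classical. Zeros are always counted with multiplicity.

\begin{definition}
A space of dimension $m$ of real analytic functions on an open interval is a
Chebyshev space if none of its non-zero elements has more than $m-1$ zeros.
\end{definition}

\begin{proposition}[{Wronskian criterion, see \cite[Lemma 2.3]{gmv}}]\label{wr}
Let $f_0,\dots,f_m$ be linearly independent analytic functions on an open
interval. The spaces spanned by $f_0,\dots,f_j$, $0\le j\le m$, are all
Chebyshev if and only if none of the Wronskians $W(f_0,\dots,f_j)$,
$0\le j\le m$, has a zero.
\end{proposition}

\begin{proposition}[{Descartes' rule, see \cite[Part V]{ps}}]\label{desc}
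Let $f=\sum b_nz^n\not\equiv0$ be a real power series converging for $|z|<1$.
If the sequence of its non-zero coefficients changes sign $m$ times, then $f$
has at most $m$ zeros in $(0,1)$.
\end{proposition}

Define positive numbers $a_n$ by
$$
a_0=1,\qquad (n+1)^2a_{n+1}=(n^2-n+\sigma)a_n.
$$
For a rational function $p(n)$ without poles at $n=0,1,2,\dots$, put
$$
S(p)=\sum_{n\ge0}p(n)a_nz^n .
$$
The series converges for $|z|<1$, because $a_{n+1}/a_n\to1$. Let $U$ be the
three-dimensional space of all $S(p)$ where $p$ is a polynomial of degree at
most two. We regard these series as functions of
$$
\tau=-\log(1-z)=\log\frac{\k-1}{h^2-1}\in(0,\infty),
$$
and use a dot for $d/d\tau=(1-z)\,d/dz$. The recurrence shows that
$$
\frac{d}{d\tau}S(p)=S\left(\frac{n^2-n+\sigma}{n+1}\,p(n+1)-np(n)\right).
$$
Starting from $\phi=\sigma^{-1}S(n^2-n)$, we get
\begin{equation}\label{phi}
\dot\phi=S(n),\qquad \ddot\phi=S(\sigma-n),\qquad
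\dddot\phi=S\left(n-3\sigma+\frac{\sigma(2+\sigma)}{n+1}\right).
\end{equation}
Thus $\phi,\dot\phi,\ddot\phi$ form a basis of $U$, and
$\phi(0)=\dot\phi(0)=0$, $\ddot\phi(0)=\sigma$. Finally, write
$$
(\phi*w)(\tau)=\int_0^\tau\phi(\tau-r)w(r)\,dr.
$$

\begin{proposition}\label{conv}
For each $\k>1$ there is a positive analytic function $w$ on $[0,\infty)$ such
that $LI\in U+\R\,(\phi*w)$ for all $I$ of the form $(\ref{I})$.
\end{proposition}

\begin{proposition}\label{cheb}
If $w$ is positive and analytic on $[0,\infty)$, then $U+\R\,(\phi*w)$ is a
four-dimensional Chebyshev space on $(0,\infty)$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{th1}, assuming Propositions \ref{conv} and
\ref{cheb}.} Let $I\not\equiv0$ be given by (\ref{I}). We have
$(I/h)'=LI/h^2$ and $I(-\sqrt\k)=0$. So $LI\not\equiv0$, and by Rolle's theorem
$LI$ has at least as many zeros in $(-\sqrt\k,-1)$ as $I$. The map
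$h\mapsto\tau$ is an analytic diffeomorphism of this interval onto
$(0,\infty)$. By the two propositions, $LI$ has at most three zeros, and
therefore so does $I$. $\Box$

\vspace{1ex}
We now prove Propositions \ref{desc}--\ref{cheb}, the first one only for
completeness.

\vspace{1ex}
\noindent{\bf Proof of Proposition \ref{desc}.} The case $m=0$ is obvious. If
$m>0$, choose $\nu$ strictly between the indices of two consecutive non-zero
coefficients of opposite sign. The coefficients of
$z^{\nu+1}\frac{d}{dz}(z^{-\nu}f)=\sum(n-\nu)b_nz^n$ change sign $m-1$ times.
Rolle's theorem and induction finish the proof. $\Box$

\vspace{1ex}
\noindent{\bf Proof of Proposition \ref{conv}.} Comparing coefficients, we see
that the solutions of (\ref{pf}) analytic at $z=0$ are the multiples of
$S(n)=\sigma z+\cdots$. The value of $M_z$ at the center then gives
\begin{equation}\label{M}
M=-\tfrac{12\pi}{5}\sqrt{\k(\k-1)}\;\dot\phi(\tau).
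\end{equation}
It follows that $A$ is a constant multiple of
$\frac{d}{dz}S(n)=S(n^2-n+\sigma)$, and $(h^2-1)A$ is a constant multiple of
$(1-z)\frac{d}{dz}S(n)=\ddot\phi$. By (\ref{three}), the functions $LK$, $L[x]$
and $L[y]$ belong to $U$.

Formula (\ref{M}) holds for every $\k>h^2$, with the same function $\phi$. We
may therefore insert it in (\ref{key}):
$$
-\frac{5}{4\pi}LR=\int_{h^2}^{\k}\dot\phi\left(\log\frac{k-1}{h^2-1}\right)
\frac{dk}{\sqrt{k(k-1)}}=\int_0^\tau\dot\phi(\tau-r)g(r)\,dr.
$$
Here we have substituted $k-1=(\k-1)e^{-r}$ and set
$$
g(r)=\sqrt{\frac{k-1}{k}}=\left(1+\frac{e^r}{\k-1}\right)^{-1/2}.
$$
The function $w=-dg/dr$ is positive and analytic. Integrating by parts, we find
that the last integral equals $g(0)\phi-\phi*w$. The claim now follows from
(\ref{span}). $\Box$

\vspace{1ex}
\noindent{\bf Proof of Proposition \ref{cheb}.} If $p\not\equiv0$ is a
polynomial of degree at most $j$, the sequence $p(n)a_n$ changes sign at most
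$j$ times. By Proposition \ref{desc}, the functions $f_j=S(n^j)$ therefore span
Chebyshev spaces $\operatorname{span}\{f_0,\dots,f_j\}$, and by Proposition
\ref{wr} the Wronskians $W(f_0)$, $W(f_0,f_1)$, $W(f_0,f_1,f_2)$ with respect
to $\tau$ have no zeros in $(0,\infty)$. Consequently
$$
Df=\frac{W(f_0,f_1,f_2,f)}{W(f_0,f_1,f_2)}
=\dddot f+\alpha_2(\tau)\ddot f+\alpha_1(\tau)\dot f+\alpha_0(\tau)f
$$
is a differential operator with analytic coefficients on $(0,\infty)$, whose
kernel is $U$. By Proposition \ref{wr} again, it is enough to prove that
$D(\phi*w)>0$.

Fix $\tau_0>0$, freeze the coefficients of $D$ at this point, and consider
$$
u=\dddot\phi+\alpha_2(\tau_0)\ddot\phi+\alpha_1(\tau_0)\dot\phi
+\alpha_0(\tau_0)\phi .
$$
Since $\phi(0)=\dot\phi(0)=0$ and $\ddot\phi(0)=\sigma$, differentiation under
the integral sign gives
\begin{equation}\label{D}
D(\phi*w)(\tau_0)=\sigma w(\tau_0)+\int_0^{\tau_0}u(\tau_0-r)w(r)\,dr.
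\end{equation}
We claim that $u>0$ on $[0,\tau_0)$.

For $j=0,1,2$ the derivative $\phi^{(j)}$ lies in $U$, and so
$u^{(j)}(\tau_0)=(D\phi^{(j)})(\tau_0)=0$. Thus $u$ has at least a triple zero
at $\tau_0$. On the other hand, by (\ref{phi}),
$$
u=S\left(\frac{q(n)}{n+1}\right),\qquad \deg q\le3,\qquad
q(-1)=\sigma(2+\sigma)>0,
$$
for some polynomial $q$. The sequence $q(0),q(1),\dots$ changes sign at most
three times, and by Proposition \ref{desc} at least three times. This has two
consequences. First, $u$ has no zero in $(0,\infty)$ other than $\tau_0$.
Second, $q$ has three positive roots and hence no others, so $q(0)$ has the
sign of $q(-1)$. Therefore $u(0)=q(0)>0$, and the claim follows.

Both terms on the right of (\ref{D}) are thus positive. $\Box$

\vspace{1ex}
The proof of Theorem \ref{th1} is complete.

\end{document}
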